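\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}

\begin{document}

\title[Describing finite groups by fingerprints]{Describing finite groups by fingerprints \\ of their multiplication tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nies and Tent proved that every finite group $G$, together with a tuple of fixed length, has a first-order description of length $O(\log^3|G|)$. We give a short proof. A generating tuple yields a linear order on $G$ with a short definition. The multiplication table then becomes an integer, and the description lists the residues of this integer modulo a few primes. The only fact needed about simple groups is that at most two have any given order. Since finite simple groups are $2$-generated, the same argument describes them in length $O(\log|G|)$. It does so even with a distinguished tuple, a case that Nies and Tent left open.
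\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be the first-order language with a multiplication symbol and a constant $e$ for the identity. Let $G$ be a finite group and $\ol g\in G^k$. A formula $\phi(y_1,\ldots,y_k)$ \emph{describes} $(G,\ol g)$ if, for every $L$-structure $H$ and every $\ol u\in H^k$, we have $H\models\phi(\ol u)$ exactly when $(H,\ol u)\cong(G,\ol g)$. Nies and Tent~\cite{NT} asked how short such a formula can be.

\begin{definition}[\cite{NT}]
A class of finite groups is \emph{strongly $r$-compressible} if, for each fixed $k\ge0$, all pairs $(G,\ol g)$ with $G$ in the class and $\ol g\in G^k$ have descriptions of length $O(r(|G|))$. It is \emph{$r$-compressible} if this holds for $k=0$.
\end{definition}

We prove both main results of~\cite{NT} by one argument. The first is proved there without the word ``strongly'', and the strong form is posed as a problem. We are not aware of an earlier solution.

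\begin{theorem}\label{t:simple}
Finite simple groups form a strongly $\log$-compressible class.
\end{theorem}

The second is our principal goal. Its proof does not use the first.

\begin{theorem}[Nies and Tent]\label{t:main}
Finite groups form a strongly $\log^3$-compressible class.
\end{theorem}

The proof in~\cite{NT} describes a group step by step along a composition series. For the factors it uses the short presentations of Guralnick, Kantor, Kassabov and Lubotzky~\cite{GKKL}, and Ryten's bi-interpretation of the Ree groups ${}^2G_2(q)$ with difference fields. For the extensions it uses straight line programs, profinite presentations with few relators, and a selection of test words. Nies and Tent later found a second way to describe a simple group~\cite{Blog}: state its order, say that it is simple, and separate the pairs of simple groups of equal order. This is the closest precedent for our approach. Theorem~\ref{t:main} also follows from the presentations of Babai et al.~\cite{BGKLP} when no composition factor is of type ${}^2G_2$, as noted in~\cite{NT}; see~\cite{GKL} for the status of the excluded case.

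Our sentence does not say how $G$ is built. It only has to tell $G$ apart from the other groups of the same order $N$. We use a generating tuple to define a linear order on the group, so that the multiplication table can be read as an integer $T$. A congruence $T\equiv r\pmod p$, for a prime $p\le N^{O(1)}$, can be expressed in length $O(\log N)$. A well-chosen congruence divides the number of competing tables by at least $N$. There are $N^{O(\log^2N)}$ competitors, so $O(\log^2N)$ congruences suffice. The bound on the number of competitors takes less than a page to prove (Section~\ref{s:count}), because none of that argument has to be expressed by a formula.

Besides Chebyshev's estimate for primes and textbook facts on groups and their extensions, we use two consequences of the classification of finite simple groups.
\begin{itemize}
\item[(A)] Up to isomorphism, there are at most two simple groups of any given finite order~\cite{KLST}.
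\item[(B)] Every finite simple group is generated by two elements~\cite{St,AG}.
\end{itemize}
Theorem~\ref{t:main} needs only (A).

The individual devices are known; our contribution is their combination. Lemma~\ref{l:iterate} is the halving technique of Savitch~\cite{Sa} and of Stockmeyer and Meyer~\cite{SM}, also used in~\cite{NT}. Lemma~\ref{l:eliminate} is a standard way of eliminating definitions~\cite{FR,Av}. Labelling a group by means of a generating tuple underlies Tarjan's isomorphism test~\cite{Mi}. Residues modulo random primes are the fingerprints of Karp and Rabin~\cite{KR}, and Buhrman, Fortnow and Laplante~\cite{BFL} used residues to single out a string within a set. Bounds of the form $N^{O(\log^2N)}$ on the number of groups of order $N$ go back to Neumann~\cite{Ne}, and Pyber~\cite{Py} found the optimal leading constant. We prove what we need of each.

As in~\cite{NT}, the length $|\phi|$ is the number of symbols in $\phi$, a variable counting as one symbol. So we may rename variables at no cost, and we do so tacitly to avoid clashes. Our connectives are $\neg,\wedge,\vee,\to$. Logarithms are to base $2$. We write $d(G)$ for the least number of generators of $G$; by Lagrange's theorem $d(G)\le\log|G|$. We disregard the trivial group, which is described by $\forall x\,(x=e)$.

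\section{Short formulas related to iteration and order}

In this section we define a linear order on a group from a generating tuple. We begin with two ways to avoid repeating a subformula.

\begin{lemma}\label{l:iterate}
Fix a formula $E(\ol x,\ol y)$ in any signature, where $\ol x,\ol y$ have equal length and further free variables are allowed as parameters. For each $j\ge0$ there is a formula $E^j(\ol x,\ol y)$ of length $O(\log(j+2))$ saying that $\ol y$ can be reached from $\ol x$ in exactly $j$ steps of $E$.
\end{lemma}

\begin{proof}
Let $E^0$ be $\ol x=\ol y$. For positive exponents put
\begin{align*}
E^{2j+1}(\ol x,\ol y)&\equiv\exists\ol z\,[E^{2j}(\ol x,\ol z)\wedge E(\ol z,\ol y)],\\
E^{2j}(\ol x,\ol y)&\equiv\exists\ol z\,\forall\ol u\,\forall\ol v\,
\big[\big((\ol u,\ol v)=(\ol x,\ol z)\vee(\ol u,\ol v)=(\ol z,\ol y)\big)\to E^j(\ol u,\ol v)\big].
\end{align*}
Each binary digit of the exponent adds a bounded number of symbols.
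\end{proof}

Let $L_\preceq$ be $L$ with an extra binary relation symbol $\preceq$. We say that an $L$-formula $\rho(u,v,w)$, with given values for its parameters, \emph{decides} a binary relation $R$ on a group $H$ if for all $u,v,w\in H$,
\[
H\models\rho(u,v,w)\quad\text{if and only if}\quad\big(w=e\iff R(u,v)\big).
\]
Thus $w$ serves as a truth value. If $\tau(u,v)$ defines $R$, then $R$ is decided by
\[
\tau^*(u,v,w)\equiv(\tau(u,v)\wedge w=e)\vee(\neg\tau(u,v)\wedge w\ne e).
\]

\begin{lemma}\label{l:eliminate}
For each $L_\preceq$-formula $\psi$ and $L$-formula $\rho$ there is an $L$-formula $\psi[\rho]$, of length at most $|\rho|+O(|\psi|)$, with the following property. Whenever $\rho$ decides $R$ on a nontrivial group $H$, the formula $\psi[\rho]$ has the same meaning in $H$ as $\psi$ has in $(H,R)$.
\end{lemma}

\begin{proof}
Put $\psi$ in prenex form $\mathsf Q\ol x\,\mu$; this has length $O(|\psi|)$. Let $s_j\preceq t_j$, for $1\le j\le m$, be the atomic formulas of $\mu$ that involve $\preceq$. We may assume $m\ge1$. Obtain $\mu'$ by replacing each $s_j\preceq t_j$ by $w_j=e$, where $w_j$ is a new variable. Let $\psi[\rho]$ be
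\[
\mathsf Q\ol x\,\exists w_1\ldots\exists w_m\Big[\mu'\wedge\forall u\,\forall v\,\forall w\Big(\Big(\bigvee_j(u,v,w)=(s_j,t_j,w_j)\Big)\to\rho(u,v,w)\Big)\Big].
\]
The second conjunct says that, for each $j$, we have $w_j=e$ exactly when $R(s_j,t_j)$. Such $w_j$ exist because $H$ is nontrivial, and for any such choice $\mu'$ has the truth value of $\mu$. The length bound holds because $\rho$ occurs only once.
\end{proof}

\begin{lemma}\label{l:order}
For $d\ge1$ and $n\ge0$ there is an $L$-formula $\rho_n(u,v,w;z_1,\ldots,z_d)$ of length $O(d^2+n)$ with the following property. For every nontrivial group $H$ and every $\ol h\in H^d$, the formula $\rho_n(u,v,w;\ol h)$ decides a reflexive linear order whose field is the set $B_n$ of products of at most $2^n$ entries of $\ol h$.
\end{lemma}

Here the empty product is $e$. If $\ol h$ generates $H$ and $|H|\le2^n$, then $B_n=H$, because a shortest product representing an element has pairwise distinct partial products.

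\begin{proof}
A map from a finite linear order onto a set $B$ induces a linear order on $B$: compare least preimages. Thus $x$ is at most $y$ if and only if $y$ has a preimage, and every preimage of $y$ is greater than or equal to some preimage of $x$.

Order $B_0$ in this way using the map $j\mapsto h_j$ on $\{0,\ldots,d\}$, where $h_0=e$. With $z_0$ standing for $e$, this order is defined by
\[
\tau(x,y)\equiv\Big(\bigvee_{j\le d}y=z_j\Big)\wedge\bigwedge_{j\le d}\Big(y=z_j\to\bigvee_{i\le j}x=z_i\Big).
\]
Let $\rho_0=\tau^*$, which has length $O(d^2)$.

Given the order $\preceq$ on $B_n$, order $B_n\times B_n$ lexicographically. Then order $B_{n+1}$ using the multiplication map from $B_n\times B_n$ onto $B_{n+1}$. Let $D(u,v,x)$ abbreviate $u\preceq u\wedge v\preceq v\wedge uv=x$, which says that $(u,v)$ is a preimage of $x$. The new order is defined in $(H,\preceq)$ by
\begin{multline*}
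\sigma(x,y)\equiv\exists u'\,\exists v'\,D(u',v',y)\ \wedge\ \forall u'\,\forall v'\,\big[D(u',v',y)\to\\
\exists u\,\exists v\,\big(D(u,v,x)\wedge u\preceq u'\wedge(u=u'\to v\preceq v')\big)\big].
\end{multline*}
Let $\rho_{n+1}=\sigma^*[\rho_n]$. Since $\sigma^*$ is a fixed formula, Lemma~\ref{l:eliminate} gives $|\rho_{n+1}|\le|\rho_n|+O(1)$.
\end{proof}

\section{Describing a group by fingerprints}

Let $N\ge2$. A \emph{labelled group} of order $N$ is a group $A$ of that order with a linear order $\preceq$ on its domain. No compatibility with multiplication is required. We label the elements $0,\ldots,N-1$ in increasing order and identify them with their labels. For $x,y,z<N$ and $i=xN^2+yN+z$, let $t_i=1$ if $x\cdot y=z$ holds in $A$, and $t_i=0$ otherwise. The \emph{code} of $A$ is the number
\[
T(A)<2^{N^3}\quad\text{with binary expansion}\quad t_0t_1\ldots t_{N^3-1}.
\]
If two labelled groups of order $N$ have the same code, then the label-preserving bijection is an isomorphism.

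By Chebyshev's estimate $\pi(x)=\Omega(x/\log x)$, we can fix an integer $c\ge4$ such that for every $N\ge2$ there are at least $N^4$ primes below $N^c$. A few of these primes suffice to recognise a code.

\begin{lemma}\label{l:primes}
Let $X$ be a set of at most $N^s$ natural numbers below $2^{N^3}$, where $s\ge1$ is an integer, and let $T\in X$. There are primes $p_1,\ldots,p_s<N^c$ such that no other member of $X$ is congruent to $T$ modulo all of them.
\end{lemma}

\begin{proof}
Choose $s$ primes below $N^c$ independently and uniformly at random. For $T'\in X\setminus\{T\}$, the number $|T-T'|$ has fewer than $N^3$ prime divisors. So all the chosen primes divide it with probability less than $N^{-s}$. The sum of these probabilities over all $T'$ is less than $1$.
\end{proof}

\begin{lemma}\label{l:express}
Each of the following can be expressed by an $L_\preceq$-formula of length $O(\log N)$.
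\begin{itemize}
\item[(i)] In arbitrary structures: $\preceq$ linearly orders the domain, and the domain has exactly $N$ elements.
\item[(ii)] In labelled groups of order $N$: $x$ has label $j$, for a given $j<N$.
\item[(iii)] In labelled groups $A$ of order $N$: $T(A)\equiv r\pmod p$, for a given prime $p<N^c$ and a given $r$ with $0\le r<p$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii), apply Lemma~\ref{l:iterate} to the successor relation of $\preceq$. In (i) we say that $\preceq$ is a linear order of the domain with a least and a greatest element, and that $N-1$ successor steps lead from the former to the latter. In (ii) we say that $j$ steps lead from the least element to $x$.

(iii) Represent the numbers below $N^c$ by $c$-tuples of elements, read as digits in base $N$. Their order is the lexicographic one, so zero and successor are defined by fixed formulas. As in (ii), any particular number below $N^c$ can be specified in length $O(\log N)$.

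Consider the following map on triples $(i,a,b)$ with $i\le N^3$ and $a,b<p$:
\[
(i,a,b)\mapsto
\begin{cases}
(i,\ a-1,\ (b+2)\bmod p)&\text{if $i<N^3$ and $a>0$,}\\
(i+1,\ (b+t_i)\bmod p,\ 0)&\text{if $i<N^3$ and $a=0$,}\\
(i,a,b)&\text{if $i=N^3$.}
\end{cases}
\]
Its graph is defined by a single formula $E$, independent of $N$ and $p$, that has the tuple representing $p$ as a parameter. Indeed, $i<N^3$ means that the first $c-3$ digits of $i$ are zero. In that case $t_i=1$ means that the last three digits $x,y,z$ satisfy $x\cdot y=z$. Finally, adding $1$ modulo $p$ means taking the successor and replacing it by zero if it equals $p$.

Starting from $(i,a,0)$ with $i<N^3$, the map reaches $(i+1,(2a+t_i)\bmod p,0)$ in $a+1\le p$ steps. So after $pN^3$ steps from $(0,0,0)$ it is at
\[
(N^3,\ T(A)\bmod p,\ 0).
\]
Our sentence specifies the numbers $0,p,r,N^3$ and says that $E^{pN^3}$ holds between $(0,0,0)$ and $(N^3,r,0)$. By Lemma~\ref{l:iterate} it has length $O(\log N)$.
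\end{proof}

We can now turn any bound on the number of groups into a bound on the length of descriptions.

\begin{proposition}\label{p:key}
Let $G$ be a group of order $N\ge2$ that satisfies an $L$-sentence $\theta$, and let $d=d(G)$. Suppose that, up to isomorphism, at most $f$ groups of order $N$ are $d$-generated and satisfy $\theta$. Then for every $\ol g\in G^k$, the pair $(G,\ol g)$ has a description of length
\[
O\big(|\theta|+(d+k)\log N+\log f\big),
\]
where the implied constant is absolute.
\end{proposition}

\begin{proof}
Let $\rho=\rho_n$ be the formula of Lemma~\ref{l:order} for $n=\lceil\log N\rceil$, and write $\preceq_{\ol h}$ for the relation it decides with parameters $\ol h$. Let $X$ be the set of codes $T(H,\preceq_{\ol h})$, where $H$ is a group of order $N$ satisfying $\theta$ and $\ol h$ is a generating $d$-tuple of $H$. Such a code depends only on the isomorphism type of $(H,\ol h)$. Hence
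\[
|X|\le fN^d\le N^s,\qquad\text{where } s=d+\lceil\log f/\log N\rceil.
\]

Fix a generating $d$-tuple $\ol a$ of $G$, and let $T=T(G,\preceq_{\ol a})\in X$. Choose $p_1,\ldots,p_s$ by Lemma~\ref{l:primes}. By Lemma~\ref{l:express}, there is an $L_\preceq$-formula $\psi(y_1,\ldots,y_k)$ of length $O((s+k)\log N)$ which says of a group with a relation $\preceq$ that
\begin{enumerate}
\item $\preceq$ linearly orders the domain, which has $N$ elements;
\item the code is congruent to $T$ modulo each of $p_1,\ldots,p_s$;
\item each $y_i$ has the label that $g_i$ has in $(G,\preceq_{\ol a})$.
\end{enumerate}
Let $\gamma$ be the conjunction of the axioms for nontrivial groups, and put
\[
\phi(\ol y)\equiv\gamma\wedge\theta\wedge\exists z_1\ldots\exists z_d\ \psi[\rho].
\]
Since $|\rho|=O(d^2+\log N)$ and $1\le d\le\log N$, Lemma~\ref{l:eliminate} shows that $\phi$ has the required length. Also $G\models\phi(\ol g)$, with $\ol a$ as the witness for $\ol z$.

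Conversely, let $H$ be any $L$-structure such that $H\models\phi(\ol u)$, with witness $\ol h$. Then $H$ is a nontrivial group satisfying $\theta$, and $(H,\preceq_{\ol h})\models\psi(\ol u)$. By~(1), $H$ has order $N$ and the field of $\preceq_{\ol h}$ is all of $H$, so $\ol h$ generates $H$. Therefore $T(H,\preceq_{\ol h})\in X$. By (2) and the choice of the primes, this code equals $T$. So the label-preserving bijection $H\to G$ is an isomorphism, and by (3) it maps $\ol u$ to $\ol g$.
\end{proof}

\section{Describing simple groups with a tuple}

As in~\cite{Blog}, we use that simplicity can be expressed in logarithmic length.

\medskip
\noindent{\bf Theorem~\ref{t:simple}.} \emph{Finite simple groups form a strongly $\log$-compressible class.}

\begin{proof}
Let $G$ be simple of order $N$. Let $E(u,v;x)$ say that $v=u$, or that $v$ is $u$ times a conjugate of $x$. In a group of order $N$, the formula $E^N(e,y;x)$ says that $y$ lies in the normal closure of $x$. So such a group is simple exactly when it satisfies
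\[
\theta\equiv\forall x\,\forall y\,[x\ne e\to E^N(e,y;x)].
\]
By Lemma~\ref{l:iterate}, $|\theta|=O(\log N)$. Apply Proposition~\ref{p:key}, with $f=2$ by (A) and $d\le2$ by (B).
\end{proof}

\section{Counting group extensions}\label{s:count}

For general groups we need an estimate of the number of groups of order $N$. Sharper ones are known~\cite{Ne,Py}. A crude one is enough here, and we derive it from (A) by standard arguments.

\begin{lemma}\label{l:ext}
Let $M$ be a direct power of a finite simple group, of order $m\ge2$. Let $Q$ be a finite group, and put $\ell=\log(m|Q|)$. Up to isomorphism, there are at most $m^{2\ell^2}$ groups $G$ with $M\trianglelefteq G$ and $G/M\cong Q$.
\end{lemma}

\begin{proof}
Identify $G/M$ with $Q$. Conjugation induces a homomorphism $\omega\colon Q\to\Out(M)$. Both $M$ and $Q$ are generated by at most $\ell$ elements. So $|\Aut(M)|\le m^\ell$, and there are at most $m^{\ell^2}$ possibilities for $\omega$. We fix $\omega$ and show that at most $m^{\ell^2}$ groups give rise to it.

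Suppose that $M$ is nonabelian, so that $Z(M)$ is trivial. The natural map $G\to\Aut(M)\times Q$ has kernel $C_G(M)\cap M=Z(M)$, and so is injective. Its image lies in
\[
\{(\alpha,q)\colon\ \alpha\Inn(M)=\omega(q)\},
\]
a group of order $m|Q|=|G|$. Hence $\omega$ determines $G$.

Now suppose that $M$ is an elementary abelian $p$-group, so that $\omega$ makes it a $Q$-module. The equivalence classes of extensions correspond to the elements of $H^2(Q,M)$ \cite[Section~IV.3]{Br}. Let $P$ be a Sylow $p$-subgroup of $Q$. The restriction map $H^2(Q,M)\to H^2(P,M)$ is injective, since its composite with the transfer is multiplication by $|Q:P|$, which is prime to~$p$ \cite[Sections~III.9--10]{Br}. It therefore suffices to count the extensions of $M$ by $P$ with the given action.

Let $|P|=p^a$. Then $P$ has a power-commutator presentation with $a$ generators and $a(a+1)/2\le\ell^2$ relators. In an extension, choose lifts of these generators. Each relator, evaluated at the lifts, takes a value in $M$. These values, the action of the lifts on $M$, and the multiplication table of $M$ give a presentation of the extension: the group so presented has order at most $m|P|$ and maps onto the extension. So the values determine the extension up to equivalence, and $|H^2(P,M)|\le m^{\ell^2}$.
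\end{proof}

\begin{proposition}\label{p:count}
Up to isomorphism, there are at most $N^{5\log^2N}$ groups of order $N$.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=1$ being clear. Let $N\ge2$ and $\ell=\log N\ge1$. A group $G$ of order $N$ has a minimal normal subgroup $M$, and $M\cong S^j$ for a simple group $S$. Given $m=|M|$, we have $j\le\log m$, and $j$ determines $|S|$. So by (A) there are at most $2\lfloor\log m\rfloor\le m$ possibilities for $M$. By induction there are at most $(N/m)^{5\ell^2}$ possibilities for $G/M$. By Lemma~\ref{l:ext}, the number of groups of order $N$ is at most
\[
\sum_{m\mid N,\ m\ge2}m\cdot m^{2\ell^2}\cdot(N/m)^{5\ell^2}\ \le\ N^{5\ell^2}\sum_{m\ge2}m^{-2}\ <\ N^{5\ell^2}.\qedhere
\]
\end{proof}

\section{Describing arbitrary finite groups}

\noindent{\bf Theorem~\ref{t:main}.} \emph{Finite groups form a strongly $\log^3$-compressible class.}

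\begin{proof}
Let $G$ have order $N\ge2$, and let $\ol g\in G^k$. Apply Proposition~\ref{p:key} with $\theta$ the sentence $e=e$. We have $d\le\log N$, and by Proposition~\ref{p:count} we may take $\log f=5\log^3N$. The resulting description of $(G,\ol g)$ has length $O(\log^3N+k\log N)$.
\end{proof}

The explicit dependence on $k$ gives the following corollary, also due to Nies and Tent. As in~\cite{NT}, it covers transitive permutation groups, viewed as groups with a distinguished point stabiliser.

\begin{corollary}
A finite group $G$, expanded by a predicate for a subgroup or by a function symbol for an automorphism, has a description of length $O(\log^3|G|)$.
\end{corollary}

\begin{proof}
Let $n=\lceil\log|G|\rceil$. For a subgroup, choose a generating $n$-tuple $\ol g$ of it. Say that some $\ol y$ satisfies the description of $(G,\ol g)$, and that the predicate holds exactly on $\langle\ol y\rangle$. By Lemma~\ref{l:order}, the condition $x\in\langle\ol y\rangle$ is expressed by $\rho_n(x,x,e;\ol y)$, which has length $O(n^2)$.

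For an automorphism $\alpha$, choose a generating $n$-tuple $\ol g$ of $G$. Say that some $\ol y,\ol y'$ satisfy the description of $(G,\ol g,\alpha(\ol g))$, and that the function is an endomorphism taking $\ol y$ to $\ol y'$.
\end{proof}

\begin{remark}
Some bound like Proposition~\ref{p:count} is implicit in every proof of Theorem~\ref{t:main}. Up to renaming variables there are $2^{O(t\log t)}$ sentences of length at most $t$. So the theorem implies that there are at most $2^{O(\log^3N\log\log N)}$ groups of order $N$.
\end{remark}

\begin{remark}
The number of quantifier alternations in our descriptions is unbounded, as it is in the original proofs of the two main results. Nies and Tent also obtain descriptions of length $O(\log^4|G|)$ with boundedly many alternations. The argument given here does not yield that variant.
\end{remark}

\end{document}
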